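\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\az}{\mathcal{A}^{\mathbb{Z}}}
\newcommand{\s}{\sigma}
\newcommand{\gs}{\Sigma}
\newcommand{\ds}{D^{\Sigma}_{\infty}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]

\newcounter{claimcount}
\newcommand{\Claim}[1]{\refstepcounter{claimcount}\par\medskip\noindent
  \textsc{Claim \theclaimcount:}\ \textsl{#1}\par\smallskip}
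\newenvironment{claimproof}{\noindent\emph{Proof:}\ }{\hfill$\Diamond$\par\medskip}

\title{Generic points and measure rigidity for\\ algebraic bipermutative cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an algebraic bipermutative cellular automaton $(\az,F)$ and a measure of positive entropy preserved by
$F$ and by the shift $\s$. M. Sablik \cite{Sablik} proved two theorems which identify such a measure with the Haar
measure of a closed subgroup. We give a short proof of both, under the same hypotheses. If two typical points
differ by an element $d$ of some $\Ker(F^n)$, then the measure generated by the shift orbit of either one is
invariant under translation by $\s(d)-d$, and positive entropy provides infinitely many such $d$. The argument also
gives a common generalization of the two theorems.
\end{abstract}

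\section{Introduction}

A cellular automaton $F$ commutes with the shift $\s$, so one can ask which probability measures are preserved by
both maps. When $F$ is a group endomorphism, this is a symbolic analogue of the $\times2,\times3$ problem arising
from Furstenberg's work \cite{Furstenberg}, which Rudolph \cite{Rudolph} solved in positive entropy. B. Host,
A. Maass and S. Mart\'{\i}nez \cite{HMM} obtained rigidity for affine rules with neighborhood $[0,1]$ over
$\Z/p\Z$. M. Pivato \cite{Pivato} treated algebraic bipermutative rules with this neighborhood, assuming that the
measure is totally ergodic for $\s$ and that $\Ker(F)$ has no nontrivial $\s$-invariant subgroup. M. Sablik
\cite{Sablik} then allowed any neighborhood and weakened both assumptions. Related results, under other
hypotheses, are in \cite{Einsiedler} and \cite{Pivato2}. The purpose of this paper is to simplify the proof of
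Sablik's theorems.

We first fix the vocabulary. Let $\A$ be a finite set, give $\az$ the product topology, and put
$\s(x)_i=x_{i+1}$. We call $\az$ an \emph{Abelian group shift} when it is equipped with an Abelian topological
group structure for which $\s$ is an automorphism. The group law need not act coordinatewise. We write $T_y$ for
the translation $x\mapsto x+y$, and $\lambda_{\gs}$ for the Haar probability measure of a closed subgroup $\gs$.

A \emph{cellular automaton} (CA) is a map of the form $F(x)_i=\overline{F}(x_{[i+r,i+s]})$. We take the
neighborhood $[r,s]$ as small as possible and put $w=s-r$. The CA is \emph{nontrivial} if $w\geq1$, and
\emph{algebraic} if it is a group endomorphism. It is \emph{bipermutative} if $a\mapsto\overline{F}(au)$ and
$a\mapsto\overline{F}(ua)$ are permutations of $\A$ for each $u\in\A^w$. For an algebraic CA we set
$$D_n=\Ker(F^n),\qquad D_{\infty}=\bigcup_{n\geq0}D_n,\qquad \ds=D_{\infty}\cap\gs .$$
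If $F$ is also bipermutative, then $D_1$ is finite and $\s$ permutes it. We let $p_1$ be the least common
$\s$-period of its elements.

A subgroup is \emph{invariant} under a map if it is sent into itself. The image of a measure $\mu$ under a map
$\Phi$ is written $\Phi\mu$. When $\Phi\mu=\mu$, we denote by $\I_{\mu}(\Phi)$ the sigma-algebra of Borel sets $B$
with $\mu(B\triangle\Phi^{-1}B)=0$, and by $h_{\mu}(\Phi)$ the entropy. The measure $\mu$ is
\emph{$(F,\s)$-ergodic} if every set in $\I_{\mu}(F)\cap\I_{\mu}(\s)$ has measure $0$ or $1$.

Here are the two results to be proved. The first is the main theorem of \cite{Sablik}.

\begin{theorem}[{\cite[Theorem 3.3]{Sablik}}]\label{main}
Suppose that $F$ is a nontrivial algebraic bipermutative CA on an Abelian group shift $\az$, that $\gs$ is a closed
subgroup invariant under $F$ and $\s$, and that $k\geq1$ is divisible by each prime factor of $|\A|$. Consider a
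probability measure $\mu$ with $F\mu=\s\mu=\mu$ and $\supp(\mu)\subset\gs$, such that:
\begin{enumerate}
\item $\mu$ is $(F,\s)$-ergodic;
\item $\I_{\mu}(\s^{kp_1})=\I_{\mu}(\s)$;
\item $h_{\mu}(F)>0$;
\item all infinite $\s$-invariant subgroups of $\ds$ are dense in $\gs$.
\end{enumerate}
Then $\mu=\lambda_{\gs}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.4]{Sablik}}]\label{second}
The conclusion of Theorem~\ref{main} also holds when (1) and (4) are replaced by:
\begin{itemize}
\item[(1$'$)] $\mu$ is $\s$-ergodic;
\item[(4$'$)] all infinite subgroups of $\ds$ which are invariant under both $F$ and $\s$ are dense in $\gs$.
\end{itemize}
\end{theorem}

The proof in \cite{Sablik} develops a method of \cite{HMM}. It disintegrates $\mu$ along the cosets of each $D_n$,
transports the conditional measures to $D_n$, and establishes their equivariance together with an absolute
continuity property of translates of $\mu$. These measures are then tested against characters, by means of the
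reverse martingale theorem and the ergodic theorem for the $\N\times\Z$-action. Theorem~\ref{second} requires four
further claims.

None of these steps is needed below. We look instead at the limit $\mu_x$ of the empirical measures along the
shift orbit of $x$. Every $d\in D_{\infty}$ is periodic, so if $x$ and $x+d$ are both typical then
$\mu_{x+d}=T_d\mu_x$. Both $\mu_x$ and $\mu_{x+d}$ are $\s$-invariant, and this forces $\s(d)-d$ to preserve
$\mu_x$. Positive entropy gives infinitely many such $d$, and (4) finishes the proof. Apart from elementary
arguments, we use only Birkhoff's theorem and the basic properties of entropy.

Several of the ideas have earlier sources. Pivato \cite[Section 3]{Pivato} compared two generic points to obtain
translation invariance for the rule $x_ix_{i+1}$ over a finite group. M. Tal \cite[Section 3]{Tal} recently
returned to this argument, and adapted it to reprove the first theorem of \cite{HMM} for $F=\id+\s$. In those
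arguments the measure is ergodic for a single map and the translations form a finite group. Here we apply the
comparison to all of $D_{\infty}$ at once, and let the limit measure depend on the point. Working along a direction
which acts isometrically on the translations is also the strategy of Katok and Spatzier \cite{KS}. The link between
positive entropy and recurrence under a countable group of translations is due to Host \cite{Host}, on the circle.
Lemma~\ref{entropy} is a variant of the entropy formulas of \cite{HMM} and \cite[Section 2]{Sablik}.
Lemma~\ref{periods}, and the use of the finiteness of $\Ker(\s-\id)$, come from \cite[Section 3]{Sablik}. We prove
both lemmas in full.

Section~2 shows that a set of full measure meets many cosets of $D_{\infty}$ in infinitely many points. Section~3
deduces the two theorems. Section~4, which is not needed for their proof, examines how their assumptions can be
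combined.

\section{Entropy and fibers of bipermutative CA}

In this section $F$ is a nontrivial bipermutative CA and $\mu$ is a probability measure with $F\mu=\s\mu=\mu$.
By induction, $F^n$ is bipermutative with neighborhood $[nr,ns]$. Starting from $x_{[1,nw]}$ and $F^n(x)$, we can
therefore solve for the other coordinates of $x$ one at a time, to the right and to the left. This has two
consequences for $n\geq1$.
\begin{itemize}
\item[(A)] For $N\geq nw$, the block $x_{[-N,N]}$ and the pair
$\big(x_{[1,nw]},\,F^n(x)_{[-N-nr,\,N-ns]}\big)$ determine each other.
\item[(B)] The map $x\mapsto(x_{[1,nw]},F^n(x))$ is a homeomorphism from $\az$ onto $\A^{nw}\times\az$. In
particular, $|D_n|=|\A|^{nw}$ when $F$ is algebraic.
\end{itemize}

We regard $x$ as a random configuration with law $\mu$, and write $H_m$ for the Shannon entropy of $m$ consecutive
coordinates. We use the following standard facts \cite[Chapter 4]{Walters}. Both $H_m/m$ and $H_{m+1}-H_m$ tend to
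$h_{\mu}(\s)$. The entropy $h_{\mu}(F)$ is the supremum over $l$ of the entropy rates of the processes
$(F^j(x)_{[-l,l]})_{j\geq0}$. The conditional entropy of a finite partition is continuous along increasing
sequences of sigma-algebras.

\begin{lemma}\label{entropy}
(a) If $h_{\mu}(F)>0$, then $h_{\mu}(\s)>0$.

(b) For all $n\geq1$, one has $H\big(x_{[1,nw]}\,\big|\,F^n(x)\big)=nw\,h_{\mu}(\s)$.
\end{lemma}
\begin{proof}
(a) Put $\rho=\max(|r|,|s|)$. The blocks $F^j(x)_{[-l,l]}$ with $0\leq j<n$ are functions of
$x_{[-l-\rho n,\,l+\rho n]}$. Hence $h_{\mu}(F)\leq\sup_l\lim_n\frac1nH_{2l+2\rho n+1}=2\rho\,h_{\mu}(\s)$.

(b) Since $F^n(x)$ has law $\mu$, property (A) and the chain rule give
$$H\big(x_{[1,nw]}\,\big|\,F^n(x)_{[-N-nr,\,N-ns]}\big)=H_{2N+1}-H_{2N+1-nw}.$$
Now let $N\to\infty$.
\end{proof}

\begin{prop}\label{fibers}
Assume that $F$ is algebraic and that $h_{\mu}(F)>0$. If $G$ is a Borel set with $\mu(G)=1$, then
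$$Y=\{x\in G : G\cap(x+D_{\infty})\textrm{ is infinite}\}$$
has positive measure.
\end{prop}
\begin{proof}
Put $c_n(x)=|G\cap(x+D_n)|=\sum_{d\in D_n}\mathbf{1}_G(x+d)$, so that $Y$ is the Borel set of those $x\in G$ for
which $c_n(x)\to\infty$. Using (B), identify $x$ with the pair $(u,y)=(x_{[1,nw]},F^n(x))$. As $\mu(G)=1$, for
almost every $y$ the conditional law of $u$ given $y$ charges only words $u$ with $(u,y)\in G$. There are $c_n(x)$
such words, so this law has entropy at most $\log c_n(x)$. By Lemma~\ref{entropy}(b),
$$w\,h_{\mu}(\s)\leq\int_G\frac{\log c_n(x)}{n}\,d\mu(x).$$
The integrand lies between $0$ and $w\log|\A|$, and it tends to $0$ on $G\setminus Y$. If $\mu(Y)=0$, dominated
convergence gives $h_{\mu}(\s)=0$, contrary to Lemma~\ref{entropy}(a).
\end{proof}

\section{Proof of the rigidity theorems}

We now work in the setting of Theorem~\ref{main} and put $q=kp_1$. Hypothesis (2) is used only through the next
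lemma.

\begin{lemma}\label{periods}
(a) Each $d\in D_{\infty}$ is fixed by $\s^{q^n}$ for some $n\geq0$.

(b) $\I_{\mu}(\s^{q^n})=\I_{\mu}(\s)$ for all $n\geq0$.
\end{lemma}
\begin{proof}
(a) Suppose that $\s^p$ fixes $F(d)$, where $p$ is a multiple of $p_1$. Then $e=\s^p(d)-d$ lies in $D_1$, so it is
fixed by $\s^p$, and $\s^{jp}(d)=d+je$ for all $j\geq0$. Taking $j=|D_1|=|\A|^w$ shows that $p|\A|^w$ is a period
of $d$. By induction, $p_1|\A|^{wi}$ is a period of every element of $D_i$. This number divides a power of $q$.

(b) Let $m=q^n$ and let $f$ be a bounded measurable function with $f\circ\s^m=f$, all equalities being almost
everywhere. Then
$$f=\sum_{\zeta^m=1}f_{\zeta},\qquad\textrm{where } f_{\zeta}=\frac1m\sum_{j=0}^{m-1}\zeta^{-j}f\circ\s^j
\ \textrm{ satisfies }\ f_{\zeta}\circ\s=\zeta f_{\zeta}.$$
For $\zeta\neq1$, let $a$ be the last of the numbers $1,q,q^2,\dots$ such that $\zeta^a\neq1$. Since
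$\zeta^{aq}=1$, the function $(f_{\zeta})^a$ is $\s^q$-invariant, hence $\s$-invariant by (2). But composing it with
$\s$ multiplies it by $\zeta^a$, so $f_{\zeta}=0$. Thus $f=f_1$ is $\s$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be the Borel set of points $x\in\gs$ such that the weak$^*$ limit
$$\mu_x=\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\delta_{\s^{jq^n}(x)}$$
exists for all $n\geq0$ and is independent of $n$. Each $\mu_x$ is a probability measure on $\gs$, and the case
$n=0$ shows that it is $\s$-invariant. The maps $\Phi=\s$ and $\Phi=F$ are continuous and commute with $\s$, so
$\Phi(G)\subset G$ and $\mu_{\Phi(x)}=\Phi\mu_x$. For $x\in G$ we set
$$S_x=\{y\in\gs : T_y\mu_x=\mu_x\}.$$
This is a closed subgroup of $\gs$. It is $\s$-invariant because $T_{\s(y)}\circ\s=\s\circ T_y$.

\Claim{$\mu(G)=1$ and $\mu=\int\mu_x\,d\mu(x)$.}
\begin{claimproof}
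Let $f$ be continuous. By Birkhoff's theorem and Lemma~\ref{periods}(b), the averages of $f$ along $\s^{q^n}$
converge almost everywhere to $\mathbb{E}_{\mu}(f|\I_{\mu}(\s))$. This limit does not depend on $n$, and its
integral is $\int f\,d\mu$. It suffices to let $f$ range over a countable dense set.
\end{claimproof}

\Claim{For almost every $x$, the set $G\cap(x+D_{\infty})$ is infinite.}
\begin{claimproof}
Let $Y$ be as in Proposition~\ref{fibers}, so that $\mu(Y)>0$. Each of $\Phi=\s$ and $\Phi=F$ is finite-to-one and
sends $G\cap(x+D_{\infty})$ into $G\cap(\Phi(x)+D_{\infty})$. Hence $Y\subset\Phi^{-1}(Y)$, and these two sets have
the same measure. By (1), $\mu(Y)=1$.
\end{claimproof}

\Claim{If $d\in D_{\infty}$ and both $x$ and $x+d$ belong to $G$, then $\s(d)-d\in S_x\cap\ds$.}
\begin{claimproof}
Since $G\subset\gs$, both $d$ and $\s(d)-d$ lie in $\ds$. By Lemma~\ref{periods}(a), choose $n$ such that
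$\s^{q^n}$ fixes $d$. Then $\s^{jq^n}(x+d)=\s^{jq^n}(x)+d$ for all $j$, whence $\mu_{x+d}=T_d\mu_x$. In particular
$T_d\mu_x$ is $\s$-invariant, so
$$T_d\mu_x=\s T_d\mu_x=T_{\s(d)}\s\mu_x=T_{\s(d)}\mu_x .$$
Applying $T_{-d}$ proves the claim.
\end{claimproof}

The endomorphism $\s-\id$ is finite-to-one, as its kernel consists of the constant configurations. Claims~2 and~3
therefore show that
\begin{equation}\label{key}
S_x\cap\ds\textrm{ is an infinite $\s$-invariant subgroup of $\ds$, for almost every $x$.}\tag{$*$}
\end{equation}
By (4) this subgroup is dense in $\gs$. Since $S_x$ is closed, $S_x=\gs$, that is, $\mu_x=\lambda_{\gs}$. Claim~1
now gives $\mu=\lambda_{\gs}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Statement \eqref{key} was obtained from (1), (2) and (3) alone, and (1$'$) implies (1). By (1$'$) we also have
$\mu_x=\mu$ for almost every $x$. For such an $x$, the group $S_x$ is $F$-invariant, because $F\mu=\mu$ and
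$T_{F(y)}\circ F=F\circ T_y$. So (4$'$) applies to $S_x\cap\ds$, and gives $S_x=\gs$ and $\mu=\lambda_{\gs}$.
\end{proof}

\section{Discussion of the assumptions}

The question of a common generalization of Theorems~\ref{main} and~\ref{second} is left open in \cite{Sablik}.
Statement \eqref{key} provides one: take $m=0$ below for the first theorem, and $m=1$ for the second.

\begin{cor}
In the setting of Theorem~\ref{main}, assume (1), (2) and (3). Suppose that for some integer $m\geq0$:
\begin{itemize}
\item[(a)] $\I_{\mu}(\s)\subset\I_{\mu}(F^m)$;
\item[(b)] all infinite subgroups of $\ds$ which are invariant under both $F^m$ and $\s$ are dense in $\gs$.
\end{itemize}
Then $\mu=\lambda_{\gs}$.
\end{cor}
\begin{proof}
The map $x\mapsto\mu_x$ is $\s$-invariant, so by (a) we have $F^m\mu_x=\mu_{F^m(x)}=\mu_x$ almost everywhere. As in
the previous proof, $S_x$ is then $F^m$-invariant. By \eqref{key} and (b), $\mu_x=\lambda_{\gs}$ almost everywhere,
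and we conclude with Claim~1.
\end{proof}

One cannot simply keep the weaker assumption from each theorem: (1), (2), (3) and (4$'$) do not imply
$\mu=\lambda_{\gs}$. The reason is that $F$ may permute the groups $S_x$, a phenomenon which also appears in the
description of invariant measures on tori and solenoids in \cite{EL}.

\begin{ex}
Let $\A=\FF_4=\{0,1,\omega,\omega^2\}$ and $\gs=\az$, with coordinatewise addition. Put $t=\id+\s$ and
$F=\omega t$. The kernel of $F$ consists of the constant configurations, so $p_1=1$, and we take $k=2$. For
$j\in\Z/3\Z$, let $\nu_j$ be the uniform Bernoulli measure on $X_j=\{0,\omega^j\}^{\Z}$. Then $F\nu_j=\nu_{j+1}$, so
$\mu=\frac13(\nu_0+\nu_1+\nu_2)$ is preserved by $F$ and $\s$. Clearly $\mu\neq\lambda_{\az}$.

Each $\nu_j$ is mixing for $\s$. Modulo $\mu$, both $\I_{\mu}(\s)$ and $\I_{\mu}(\s^2)$ are therefore generated by
the three sets $X_j$, which $F$ permutes cyclically. This gives (1) and (2). The block $x_{[0,n-1]}$ and the sequence
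$(F^i(x)_0)_{0\leq i<n}$ determine each other, so $h_{\mu}(F)\geq h_{\mu}(\s)=\log2$, which is (3).

To check (4$'$), let $\Gamma$ be an infinite subgroup of $D_{\infty}$ invariant under $F$ and $\s$. Then
$V=t(\Gamma)+\omega t(\Gamma)$ is contained in $\Gamma$. It is infinite and $t$-invariant, and it is an
$\FF_4$-vector space because $\omega^2=1+\omega$. For infinitely many $n$ it contains some
$d\in D_n\setminus D_{n-1}$. The vectors $d,t(d),\dots,t^{n-1}(d)$ are then linearly independent in
$D_n=\Ker(t^n)$, which has dimension $n$, so $D_n\subset V$. Hence $\Gamma=D_{\infty}$. This group is dense, since it
is $\s$-invariant and, by (B), every word appears in one of its elements.
\end{ex}

\end{document}
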